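\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Semi-log-canonicity via vector fields]
{K-semistability and Semi-log-canonicity via Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
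We give an elementary proof, free of the minimal model program, of Odaka's theorem that K-semistable polarized varieties are semi-log-canonical.
\end{abstract}

\maketitle

\section{Introduction}

Compact moduli spaces of varieties can be approached through Geometric Invariant Theory, which selects varieties by stability, or through the minimal model program (MMP), which selects them by discrepancies. For curves both approaches lead to nodes. Odaka showed that in every dimension stability forces the condition on discrepancies. His setting is the following.

\begin{Def}
Condition $(*)$ on an algebraic scheme $X$ means that $X$ is reduced, of pure dimension, $S_2$ and Gorenstein in codimension $1$, and that $\cO_X(qK_X)=(\omega_X^{\otimes q})^{\vee\vee}$ is invertible for some $q>0$.
\end{Def}

The purpose of this paper is to give a simpler proof of his theorem.

\begin{Thm}[{\cite[Theorem 1.2]{Od13}}]\label{main}
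A projective scheme $X$ which satisfies $(*)$, and which is K-semistable with respect to some ample line bundle $L$, is semi-log-canonical.
\end{Thm}

Here $X$ may be reducible or non-normal, and it is not assumed to be nodal in codimension $1$. Since asymptotic semistability implies K-semistability \cite[Theorem 3.9]{RT07}, we recover as in \cite{Od13}:

\begin{Cor}
If $X$ satisfies $(*)$ and $(X,L)$ is asymptotically Chow or Hilbert semistable, then $X$ is semi-log-canonical.
\end{Cor}

We do not discuss the separate refinement for Fano varieties in \cite{Od13}.

Let us compare with the earlier proofs. Odaka obtains a destabilizing ideal from the semi-log-canonical model of $X$. The difficulty lies in the existence of that model \cite{OX12}, which rests on \cite{BCHM10}, \cite{HX13} and Koll\'ar's gluing theory. The treatment by Boucksom--Hisamoto--Jonsson \cite[\S 9]{BHJ17} and the local analogue by Ma--Smirnov \cite{MS25} use such models as well, and we know of no earlier proof without the MMP. The proof below needs no MMP, no vanishing theorem and no resolution of singularities. Its inputs are asymptotic Riemann--Roch, Bertini's theorem, and textbook facts on intersection numbers and multiplicities.

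The idea is as follows. Let $v$ be any divisorial valuation over $X$, with valuation ideals $\fa_m$. The algebra $\bigoplus\fa_m$ need not be finitely generated, and blowing up $\fa_m$ may produce many unknown divisors. We do not try to identify them. Instead we fix vector fields which send $\fa_m$ into $\fa_{m+c}$ for all $m$. These bound the discrepancies of all the unknown divisors from above, and K-semistability turns that into an upper bound for the difference of multiplicities $e(\fa_{m+c})-e(\fa_m)$. The sum over $m$ telescopes, and its leading term says that $v$ has discrepancy at least $-1$.

Several ingredients are borrowed, although we include their proofs. The test configurations of section \ref{sec.key} and the leading term of their Donaldson--Futaki invariants (the S-coefficient) are Odaka's \cite{Od09,Od13}, and go back to Mumford \cite{Mum77} and Shah \cite{Sha81}. The degree function and its expression by valuations are due to Rees \cite{Ree61}. Lemma \ref{slice} is from Huneke--Smirnov--Validashti \cite[\S 2]{HSV17}. Lemma \ref{lech} is a variant of Lech's inequality \cite{Lec60}, obtained by the kind of induction used in \cite{HSV17,HMQS20,CL26}; it takes the place of the ``volume equals multiplicity'' theorem (see \cite{Cut14}).

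The work closest in spirit is that of Trusiani \cite{Tru26}, with an appendix by Boucksom. There the discrepancies of a normalized blow up of a smooth variety are bounded by differentiating the ideal, and multiplier ideals and the orthogonality of positive intersection products then give an approximation of the non-Archimedean entropy. We use none of those results. Our Lemma \ref{log}, a relative of Seidenberg's theorem \cite{Sei66}, applies directly on the singular scheme.

Section \ref{sec.pre} collects the preliminaries. Section \ref{sec.key} derives a local inequality from K-semistability. Sections \ref{sec.one} and \ref{sec.high} apply it to centers of codimension $1$ and of higher codimension, respectively.

\subsection*{Conventions}

The ground field $k$ is algebraically closed of characteristic $0$. The scheme $X$ is projective of dimension $n\geq1$ and satisfies $(*)$, and $q$ is fixed as in $(*)$. Local rings are essentially of finite type over $k$, and $\ell$ denotes length.

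A \emph{vector field} is a $k$-derivation of the total ring of fractions, so it may have poles. A valuation $w$ on one irreducible component is applied to functions by restricting them to that component, with $w(0)=\infty$. For an ideal $\fb$ we put $w(\fb)=\min_{f\in\fb}w(f)$. A \emph{general} element $f\in\fb$ is a general $k$-linear combination of a finite set of generators. It satisfies $w(f)=w(\fb)$ for any finitely many given valuations which are non-negative on the ring.

\section{Preliminaries}\label{sec.pre}

\subsection{K-stability}

We use the definition of \cite{Don02}, as in \cite{Od13}. A \emph{test configuration} of exponent $r$ is a flat projective $\mathbb G_m$-equivariant family $(\cX,\cM)\to\mathbb A^1$, with $\cM$ relatively ample, which over $\mathbb A^1\setminus\{0\}$ is the trivial family with fiber $(X,L^{r})$. For $j\gg0$ write the dimension and the total weight of $H^0(\cX_0,\cM^j)$ as
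\[
P(j)=a_0j^n+a_1j^{n-1}+\cdots,\qquad W(j)=b_0j^{n+1}+b_1j^n+\cdots .
\]
Then $(X,L)$ is \emph{K-semistable} if $\DF(\cX,\cM):=a_1b_0-a_0b_1$ is non-negative for every test configuration.

Extend the family trivially over $\infty$ to get $(\bar\cX,\cM)\to\mathbb P^1$. The weight $W(j)$ is the degree of the direct image of $\cM^j$ on $\mathbb P^1$, so $W(j)=\chi(\bar\cX,\cM^j)-P(j)$. On a reduced projective scheme $Y$ of pure dimension $p$ which is Gorenstein in codimension $1$, asymptotic Riemann--Roch for a line bundle $H$ reads
\[
\chi(Y,H^j)=\frac{(H^p)}{p!}j^p-\frac{(K_Y\cdot H^{p-1})}{2(p-1)!}j^{p-1}+O(j^{p-2}).
\]
If $\bar\cX$ is such a scheme, we may apply this to $X$ and $\bar\cX$. The result is the formula of Wang \cite{Wan12} and Odaka \cite{Od09}:
\begin{equation}\label{DF}
\frac{2\,n!}{a_0}\DF(\cX,\cM)=(K_{\bar\cX/\mathbb P^1}\cdot\cM^n)
-\frac{n\,(K_X\cdot L^{n-1})}{r(n+1)(L^n)}\,(\cM^{n+1}).
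\end{equation}

\subsection{Discrepancy via vector fields}\label{sub.disc}

A \emph{divisor over $X$} is a prime divisor $F$ on a variety $Y$ mapping birationally to a component of $X$, such that $O=\cO_{Y,F}$ is a discrete valuation ring. Its \emph{center} is the image $x\in X$ of its generic point. A generator $\sigma$ of $\cO_X(qK_X)$ at $x$ is a rational $q$-canonical form on $Y$, and the \emph{discrepancy} $a(F)$ is $1/q$ times its order along $F$.

Let $\nu\colon X^\nu\to X$ be the normalization. At a point of codimension $1$ the sheaf $\omega_X$ is invertible, and duality gives $\nu_*\omega_{X^\nu}=\fc\,\omega_X$, where $\fc$ is the conductor ideal. Hence $\nu^*K_X=K_{X^\nu}+\cond(\nu)$, where $\cond(\nu)$ is the divisor of $\fc$, and $a(F)$ is the discrepancy for the pair $(X^\nu,\cond(\nu))$. One calls $X$ \emph{semi-log-canonical} if this pair is log canonical, that is, if $a(F)\geq-1$ for all $F$.

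Choose a uniformizer $u\in O$ and elements $z_1,\dots,z_{n-1}\in O$ with algebraically independent residues. In characteristic $0$ the forms $du,dz_i$ are a basis of $\Omega_{O/k}$. Let $\partial_u,\partial_{z_i}$ be the dual basis. A vector field $\partial$ is \emph{logarithmic along $F$} if
\[
\ord_F(\partial\phi)\geq\ord_F(\phi)\quad\text{for all rational functions }\phi .
\]
Equivalently, on $Y$ it is an $O$-linear combination of $u\partial_u$ and the $\partial_{z_i}$. In particular, any vector field becomes logarithmic after multiplication by a function of large enough order.

Evaluating $\sigma$ on $(\partial_1\wedge\dots\wedge\partial_n)^{\otimes q}$ gives a rational function $\sigma(\partial_1,\dots,\partial_n)$. Writing $\sigma$ in terms of $du$ and the $dz_i$, we see that
\begin{equation}\label{disc}
q\,(a(F)+1)\leq\ord_F\sigma(\partial_1,\dots,\partial_n)
\quad\text{if all $\partial_i$ are logarithmic along $F$,}
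\end{equation}
with equality for $(u\partial_u,\partial_{z_1},\dots,\partial_{z_{n-1}})$. The same discussion applies to divisors over $X\times\mathbb A^1$.

\subsection{Multiplicities}

Let $(S,\fn)$ be a local ring of dimension $p$. For an ideal $\fb$ of finite colength, possibly the unit ideal, put
\[
e(\fb;S)=\lim_{j\to\infty}p!\,\ell(S/\fb^j)/j^p .
\]
We write $e(\fb;S/f)$ for the multiplicity of the image of $\fb$ in $S/f:=S/fS$. Two standard facts will be used.

\begin{enumerate}
\item[(A)] If $S$ has positive depth and $\fb$ is $\fn$-primary, then a general $f\in\fb$ is a nonzerodivisor and $e(\fb;S/f)=e(\fb;S)$.
\item[(B)] If $S$ is equidimensional and generically reduced, and $\fb\subset\fn$ is any ideal of height at least $2$, then for general $f\in\fb$ the ring $S/f$ is generically reduced of pure dimension $p-1$.
\end{enumerate}

Fact (A) is the basic property of superficial elements \cite[\S\S 8.5, 11.1]{HS06}. For (B), spread $S$ out to a scheme of finite type. A general $f$ is nonzero at the generic points and at the finitely many singular points of codimension $1$. So the generic points of $\{f=0\}$ are smooth points outside $V(\fb)$, where Bertini's theorem applies.

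\begin{Lem}\label{slice}
If $y\in\fn$ and $\dim S/y=p-1$, then
\begin{align}
\ell(S/\fb)&=\ell(S/(\fb:y))+\ell(S/(\fb,y)),\label{len}\\
e(\fb;S)&\leq e((\fb:y);S)+p\,e(\fb;S/y).\label{mult}
\end{align}
\end{Lem}

\begin{proof}
The equality holds because $(\fb,y)/\fb\cong S/(\fb:y)$. Apply it to $\fb^j$ and $y^j$. We have $(\fb:y)^j\subset(\fb^j:y^j)$, and the powers of $y$ filter $S/(\fb^j,y^j)$ by $j$ quotients of $S/(\fb^j,y)$. Hence
\[
\ell(S/\fb^j)\leq\ell(S/(\fb:y)^j)+j\,\ell(S/(\fb^j,y)).
\]
Now let $j\to\infty$.
\end{proof}

\begin{Lem}\label{lech}
Let $S$ be generically reduced of pure dimension $p\geq1$. There is a constant $C$ such that, for all $m\geq1$ and all ideals $\fb\supset\fn^m$,
\[
e(\fb;S)\leq p!\,\ell(S/\fb)+Cm^{p-1}.
\]
\end{Lem}

\begin{proof}
If $p=1$, let $\tilde S$ be the normalization of $S_{\rm red}$. The map $S\to\tilde S$ has kernel and cokernel of finite length, and $\fb\tilde S$ is invertible. So $e(\fb;S)=\ell_S(\tilde S/\fb\tilde S)\leq\ell(S/\fb)+\ell_S(\tilde S/S_{\rm red})$.

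If $p\geq2$, fix a general $y\in\fn$. By (B) and induction the lemma holds for $S/y$, with a constant $C'$. The ideals $\fb_j=(\fb:y^j)$ contain $\fn^m$, and $\fb_m=S$. Repeated use of Lemma \ref{slice} gives
\begin{align*}
e(\fb;S)\leq p\sum_{j=0}^{m-1}e(\fb_j;S/y)
&\leq p!\sum_{j=0}^{m-1}\ell(S/(\fb_j,y))+pC'm^{p-1}\\
&=p!\,\ell(S/\fb)+pC'm^{p-1}.\qedhere
\end{align*}
\end{proof}

\section{The local inequality}\label{sec.key}

From now on $x\in X$ is a point of codimension $d\geq1$, with local ring $(R,\fm)$. We denote by $K$ the total ring of fractions of $R$, and by $\sigma$ a generator of $\cO_X(qK_X)$ at $x$.

\begin{Def}
Let $I$ be an $\fm$-primary ideal. The \emph{degree} of a nonzerodivisor $f\in R$ is $\deg_I(f)=e(I;R/f)$, which is $0$ if $f$ is a unit. By the associativity formula it is additive on products, so it extends to a homomorphism $\deg_I\colon K^\times\to\mathbb Z$.
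\end{Def}

K-semistability will be used only through the next statement.

\begin{Prop}\label{key}
Assume that $(X,L)$ is K-semistable, and let $I,I'$ be $\fm$-primary ideals. Let $g\in K^\times$ be an $R$-linear combination of functions $\sigma(\delta_1,\dots,\delta_n)$, where the $\delta_i$ are vector fields with $\delta_i(I)\subset I'$. Then for general $f\in I'$,
\[
\deg_I(f)-e(I;R)\leq\frac{1}{nq}\deg_I(g).
\]
\end{Prop}

For illustration, let $x$ be the vertex of the cone $\{\Phi=0\}\subset\mathbb A^{n+1}$ over a smooth hypersurface of degree $D\geq2$, with $n\geq2$ and $q=1$. Write $\Phi_i=\partial_i\Phi$ for $0\le i\le n$, and take $\delta_i=\Phi_0\partial_i-\Phi_i\partial_0$, $I=\fm$, $I'=\fm^{D-1}$ and $g=\Phi_0^{n-1}$. The inequality becomes $D\leq n+1$, which is exactly log canonicity.

\subsection{The test configurations}

Let $Z$ be the closure of $x$, of dimension $s=n-d$, and identify it with $Z\times\{0\}\subset X\times\mathbb P^1$. Extend $I$ to an ideal sheaf on $X$ with zero set $Z$. For an integer $N>0$, the ideal
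\[
J=(I,t^N)\subset R[t]
\]
then extends to a $\mathbb G_m$-invariant ideal sheaf on $X\times\mathbb P^1$ with zero set $Z$. Blow it up, and take the integral closure of the structure sheaf of the blow up in that of its open subset $U=(X\times\mathbb P^1)\setminus Z$. This gives
\[
\Pi\colon\cB\to X\times\mathbb P^1,\qquad J\cO_\cB=\cO_\cB(-E).
\]
The scheme $\cB$ is reduced and finite over the blow up, $\cB\setminus E=U$, and $-E$ is $\Pi$-ample.

At a generic point of $E$, inverting an equation of $E$ in the local ring of $\cB$ gives its total ring of fractions. So that local ring is integrally closed, hence a discrete valuation ring. Thus $\cB$ is Gorenstein in codimension $1$, and each component $F$ of $E$ is a divisor over $X\times\mathbb A^1$, with a discrepancy $a(F)$. Define $d_F$ by
\[
\Pi_*\bigl((-E)^d\cdot F\bigr)=d_F\,[Z].
\]
It is positive if $F$ dominates $Z$, and zero otherwise.

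\begin{Lem}\label{sums}
{\rm(i)} If $(X,L)$ is K-semistable, then $\sum_Fd_F\,a(F)\geq0$.

{\rm(ii)} We have $\sum_Fd_F\ord_F(t)=e(I;R)$, and $\sum_Fd_F\ord_F(f)=N\deg_I(f)$ for all $f\in K^\times$.
\end{Lem}

\begin{proof}
(i) We omit pullbacks from the notation. For $r\gg0$ the bundle $\cM=L^r(-E)$ is ample over $\mathbb P^1$, and $(\cB,\cM)$ is a compactified test configuration with $K_{\cB/\mathbb P^1}=K_X+\sum a(F)F$. The numbers $(L^{n+1})$ and $(K_X\cdot L^n)$ on $\cB$ vanish. So does any product of a cycle supported on $E$ with more than $s$ divisors coming from $X$. Therefore $(\cM^{n+1})=O(r^s)$ and $(K_X\cdot\cM^n)=O(r^{s-1})$. By the projection formula, the right side of \eqref{DF} equals
\[
\binom ns(L^s\cdot Z)\Bigl(\sum_Fd_F\,a(F)\Bigr)r^s+O(r^{s-1}),
\]
and (i) follows.

(ii) Let $S=R[t]_{(\fm,t)}$, and let $\phi$ be a nonzerodivisor in its maximal ideal. Over a neighborhood of $(x,0)$, the divisor of $\phi$ on $\cB$ is $H+\sum\ord_F(\phi)F$, where $H$ is the strict transform of the cycle $[\phi=0]$. Intersect this principal divisor with $E\cdot(-E)^{d-1}$ and push forward to $Z$. The result is zero. Each $F$ contributes $-d_F\ord_F(\phi)[Z]$, and $H$ contributes $e(J;S/\phi)[Z]$ by the description of multiplicity on a blow up \cite[\S4.3]{Ful84}. Hence
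\[
\sum_Fd_F\ord_F(\phi)=e(J;S/\phi).
\]
For $\phi=t$ the right side is $e(I;R)$. For $\phi=f\in\fm$ it is $N\deg_I(f)$, because $\ell(S/(J^j,f))=N\sum_{i=1}^j\ell(R/(I^i,f))$. Additivity extends this to $K^\times$.
\end{proof}

\subsection{An upper bound for the discrepancies}

\begin{Lem}\label{log}
Let $F$ be a component of $E$ dominating $Z$, and $w=\ord_F$. If a vector field $\partial$ satisfies $w(\partial\phi)\geq w(J)$ for all $\phi\in J$, then it is logarithmic along $F$.
\end{Lem}

\begin{proof}
Let $u$ be a uniformizer of $O=\cO_{\cB,F}$, and choose $\phi_0\in J$ with $w(\phi_0)=w(J)>0$. The divisor $F$ is finite over its image in the blow up, and the function field of that image is generated by the residues of the $\phi/\phi_0$ with $\phi\in J$. So there are $z_i=\phi_i/\phi_0$ $(1\le i\le n)$, with $\phi_i\in J$, whose residues are algebraically independent. By hypothesis, $O$ contains $\partial\phi_0/\phi_0$ and $\partial z_i=\partial\phi_i/\phi_0-z_i\,\partial\phi_0/\phi_0$. Write
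\[
\partial=\alpha\,u\partial_u+\sum_i(\partial z_i)\,\partial_{z_i}.
\]
The sum over $i$ is logarithmic, so applying $\partial$ to $\phi_0$ gives $\alpha\,(u\partial_u\phi_0)/\phi_0\in O$. But $(u\partial_u\phi_0)/\phi_0$ is a unit, since its residue is the nonzero integer $w(\phi_0)$. Hence $\alpha\in O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $N>q\,e(I;R)$. Let $F$, $w$ and $u$ be as in Lemma \ref{log}, and put $\gamma=w(I')-w(I)$.

Let $\delta$ be a vector field with $\delta(I)\subset I'$, extended by $\delta t=0$. For $a\in R$ and $b\in I$ we have $b\,\delta a=\delta(ab)-a\,\delta b\in I'$. Choosing $b$ with $w(b)=w(I)$ gives $w(\delta a)\geq\gamma$. Every element of $J$ is a sum of terms $bt^i$ with $b\in I$, and terms $at^i$ with $a\in R$ and $i\geq N$. For these,
\[
w(\delta(bt^i))\geq w(I)+\gamma,\qquad w(\delta(at^i))\geq w(t^N)+\gamma .
\]
Both bounds are at least $w(J)+\gamma$. By Lemma \ref{log}, $u^{-\gamma}\delta$ is logarithmic along $F$. So is $t\partial_t$, because it preserves $J$.

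Apply \eqref{disc} on $X\times\mathbb A^1$ to the generator $\sigma\otimes(dt)^{\otimes q}$ and the vector fields $u^{-\gamma}\delta_1,\dots,u^{-\gamma}\delta_n,t\partial_t$. This gives
\[
q(a(F)+1)\leq q\,w(t)+w(\sigma(\delta_1,\dots,\delta_n))-nq\gamma .
\]
A lower bound on $w$ passes to $R$-linear combinations, so
\[
q\,a(F)\leq q\,w(t)+w(g)-nq\,\bigl(w(I')-w(I)\bigr).
\]
For general $f\in I'$ and $f_0\in I$ we have $w(I')=w(f)$ and $w(I)=w(f_0)$ for all these $F$, and $\deg_I(f_0)=e(I;R)$ by (A). Multiply by $d_F$ and sum over $F$. Lemma \ref{sums} yields
\[
0\leq q\,e(I;R)+N\Bigl[\deg_I(g)-nq\bigl(\deg_I(f)-e(I;R)\bigr)\Bigr].
\]
The bracket is an integer and $N>q\,e(I;R)$, so the bracket is non-negative.
\end{proof}

\section{Codimension one case}\label{sec.one}

Part (i) below is Theorem \ref{main} in codimension $1$. Part (ii) is needed in the next section.

\begin{Prop}\label{one}
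Assume that $(X,L)$ is K-semistable and $d=1$.

{\rm(i)} Every divisor $F$ over $X$ with center $x$ has $a(F)\geq-1$.

{\rm(ii)} There are vector fields $\partial_1,\dots,\partial_n$ preserving $R$ such that $\sigma(\partial_1,\dots,\partial_n)$ is a unit of $R$.
\end{Prop}

\begin{proof}
We may take $\sigma=\eta^{\otimes q}$ with $\eta$ a generator of $\omega_{X,x}$. Let $\tilde R$ be the normalization of $R$. Its maximal ideals correspond to the divisors $F_j$ with center $x$. Let $u$ generate its Jacobson radical, and let $z_1,\dots,z_{n-1}\in R$ lift a transcendence basis of $k(x)=R/\fm$. Then $u,z_i$ are coordinates as in subsection \ref{sub.disc} for all the $F_j$ at once. If $R$ is regular, the discrepancy is $0$ and $\partial_u,\partial_{z_i}$ satisfy (ii). So assume that $R\neq\tilde R$.

(i) The conductor $\fc$ is an $\fm$-primary ideal of $R$ and an ideal of $\tilde R$, and $a(F_j)=-\ord_{F_j}(\fc)\leq-1$. The fields $u\partial_u,\partial_{z_i}$ are logarithmic along every $F_j$, so they preserve $\fc$. Apply Proposition \ref{key} with $I=I'=\fc$ and $g=\sigma(u\partial_u,\partial_{z_1},\dots,\partial_{z_{n-1}})$. Its left side is $0$ by (A). For a nonzerodivisor $f\in R$ we have
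\[
\deg_I(f)=\ell(R/f)=\ell_R(\tilde R/f)=\sum_j[k(F_j):k(x)]\ord_{F_j}(f).
\]
So the equality case of \eqref{disc} gives
\[
0\leq\deg_I(g)=q\sum_j[k(F_j):k(x)]\,(a(F_j)+1).
\]
Hence $a(F_j)=-1$ for all $j$.

(ii) By the proof of (i), $\fc=u\tilde R=\fm$, and $\epsilon=\eta(u\partial_u,\partial_{z_1},\dots,\partial_{z_{n-1}})$ is a unit of $\tilde R$. Thus $\sigma$ takes the value $1$ on $\epsilon^{-1}u\partial_u,\partial_{z_1},\dots,\partial_{z_{n-1}}$. The first of these fields maps $\tilde R$ into $u\tilde R\subset R$.

For the others, let $a\in R$. Its residue is separable algebraic over $k(z)$, so there is $Q\in k[z,T]$ with $Q(z,a)\in\fm$ and $Q_T(z,a)\in R^\times$. Since $\partial_{z_i}$ preserves $\fc=\fm$, we get $Q_{z_i}(z,a)+Q_T(z,a)\,\partial_{z_i}a\in\fm$. Therefore $\partial_{z_i}a\in R$.
\end{proof}

In the singular case above, the Gorenstein property gives $\ell_R(\tilde R/\fc)=2\ell(R/\fc)=2$. As $\fc=\fm$ is the radical of $\tilde R$, the point $x$ is a node. So Theorem \ref{main} also holds if nodality in codimension $1$ is made part of the definition of semi-log-canonicity.

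\section{Higher codimension case}\label{sec.high}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a divisor over $X$ with center $x$. Put $v=\ord_G$ and $A=a(G)+1$. We must show that $A\geq0$, and by Proposition \ref{one} we may assume $d\geq2$. For $m\in\mathbb Z$ set
\[
\fa_m=\{f\in R\mid v(f)\geq m\},\qquad \ell_m=\ell(R/\fa_m).
\]
For $m\geq1$ we have $\fm^m\subset\fa_m\subset\fm$, and we write $e_m=e(\fa_m;R)$ and $\deg_m=\deg_{\fa_m}$.

\begin{Step}[The volume]
Let $V=\limsup_{m\to\infty}d!\,\ell_m/m^d$. We claim that
\begin{equation}\label{vol}
0<V\leq e_m/m^d\quad\text{for all }m\geq1.
\end{equation}
The upper bound follows from $\fa_m^{\lceil j/m\rceil}\subset\fa_j$ by letting $j\to\infty$.

For the lower bound, note that $k(G)$ has transcendence degree $d-1$ over $k(x)$. Lift a transcendence basis and write it with a common denominator as $y_2/y_1,\dots,y_d/y_1$, where the $y_i\in\fm$ all have the same value $\beta<\infty$. The monomials of degree $j$ in the $y_i$ are linearly independent over $k(x)$ in $\fa_{j\beta}/\fa_{j\beta+1}$. Hence $\ell_{j\beta+1}\geq\binom{j+d}{d}$, and $V>0$.
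\end{Step}

\begin{Step}[The vector fields]
For any vector field $\partial$, the set $\partial(R)$ lies in a finitely generated submodule of $K$, namely the image of $\Omega_{R/k}$. So its denominators can be cleared.

By the equality case of \eqref{disc}, there are vector fields $\partial_1,\dots,\partial_n$, logarithmic along $G$, with $v(\sigma(\partial_1,\dots,\partial_n))=qA$. We take them to be zero on the other components of $X$. Choose a nonzerodivisor $h_0\in\fm$ with $h_0\partial_i(R)\subset R$ for all $i$ and $h_0\,\sigma(\partial_1,\dots,\partial_n)\in\fm$. Put $c=v(h_0)\geq1$.

Let $\Theta$ be the set of vector fields $\delta$ with $\delta(\fa_m)\subset\fa_{m+c}$ for all $m\geq0$, and consider the ideal
\[
\fg=\fm\cap\sum_{\delta_1,\dots,\delta_n\in\Theta}R\,\sigma(\delta_1,\dots,\delta_n).
\]
Since $h_0\partial_i\in\Theta$, it contains $h_0^{nq}\sigma(\partial_1,\dots,\partial_n)$. So $v(\fg)\leq q(nc+A)$.

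Moreover, $\fg$ has height at least $2$. Indeed, let $\mathfrak p\subset R$ be a prime of height $1$. Proposition \ref{one}\,(ii) gives vector fields $\partial'_i$ preserving $R_{\mathfrak p}$, on which $\sigma$ takes a value in $R_{\mathfrak p}^\times$. Extend them by zero to the components not passing through $\mathfrak p$. There is $b\in\fm\setminus\mathfrak p$ with $b\,\partial'_i(R)\subset R$ and $b\,\sigma(\partial'_1,\dots,\partial'_n)\in R$. As $v(b)>0$, the fields $b^j\partial'_i$ lie in $\Theta$ for $j\gg0$. The value of $\sigma$ on them is then in $\fg\setminus\mathfrak p$.

Now fix general elements $g\in\fg$ and $h\in\fa_c$. They are nonzerodivisors, with
\begin{equation}\label{values}
v(g)\leq q(nc+A),\qquad v(h)=c.
\end{equation}
By (B), the rings $R/g$ and $R/h$ are generically reduced of pure dimension $d-1$.
\end{Step}

\begin{Step}[One increment]
Let $m\geq1$ and let $f\in\fa_{m+c}$ be general. Both $R$ and $R/h$ have positive depth, the latter because $R$ is $S_2$. So by (A), $f$ is a nonzerodivisor on both, and
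\[
e(\fa_{m+c};R/f)=e_{m+c},\qquad e(\fa_{m+c};R/(f,h))=\deg_{m+c}(h).
\]
Apply \eqref{mult} with $S=R/f$, $\fb=\fa_{m+c}S$ and $y=h$. Since $(\fb:h)\supset\fa_mS$, we get
\[
e_{m+c}\leq\deg_m(f)+(d-1)\deg_{m+c}(h).
\]
Proposition \ref{key}, with $I=\fa_m$ and $I'=\fa_{m+c}$, bounds $\deg_m(f)$. The result is
\begin{equation}\label{incr}
e_{m+c}-e_m\leq\frac{1}{nq}\deg_m(g)+(d-1)\deg_{m+c}(h).
\end{equation}
\end{Step}

\begin{Step}[Summation]
Let $\phi$ be $g$ or $h$. Since $v$ is a valuation, $(\fa_m:\phi)=\fa_{m-v(\phi)}$. So $\ell(R/(\fa_m,\phi))=\ell_m-\ell_{m-v(\phi)}$ by \eqref{len}, and Lemma \ref{lech} for $R/\phi$ gives
\[
\deg_m(\phi)\leq(d-1)!\,(\ell_m-\ell_{m-v(\phi)})+Cm^{d-2}.
\]
The sequence $\ell_m$ is non-decreasing and vanishes for $m\leq0$. Hence
\begin{equation}\label{avg}
\sum_{m=1}^M\deg_m(\phi)\leq(d-1)!\,v(\phi)\,\ell_M+CM^{d-1}
\leq\frac{v(\phi)}{d}\,VM^d+o(M^d).
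\end{equation}
Sum \eqref{incr} over $1\leq m\leq M$. The left side telescopes to $\sum_{i=1}^c(e_{M+i}-e_i)$, which is at least $cVM^d-O(1)$ by \eqref{vol}. The right side is bounded by \eqref{avg}. Dividing by $M^d$, letting $M\to\infty$ and using \eqref{values}, we obtain
\[
cV\leq\frac Vd\Bigl(\frac{v(g)}{nq}+(d-1)c\Bigr)\leq cV+\frac{AV}{nd}.
\]
\end{Step}

Since $0<V<\infty$, it follows that $A\geq0$. Thus $X$ is semi-log-canonical.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto, M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[CL26]{CL26} H.-G.~Chen, F.~Liu, \emph{Asymptotic Lech bounds and Bertini flags}, arXiv:2610.17784.

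\bibitem[Cut14]{Cut14} S.~D.~Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. \textbf{264} (2014).

\bibitem[Don02]{Don02} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002).

\bibitem[Ful84]{Ful84} W.~Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[HX13]{HX13} C.~Hacon, C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013).

\bibitem[HMQS20]{HMQS20} C.~Huneke, L.~Ma, P.~H.~Quy, I.~Smirnov, \emph{Asymptotic Lech's inequality}, Adv. Math. \textbf{372} (2020).

\bibitem[HSV17]{HSV17} C.~Huneke, I.~Smirnov, J.~Validashti, \emph{A generalization of an inequality of Lech relating multiplicity and colength}, arXiv:1711.06951.

\bibitem[HS06]{HS06} C.~Huneke, I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

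\bibitem[Lec60]{Lec60} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem[MS25]{MS25} L.~Ma, I.~Smirnov, \emph{Lech--Mumford constant and stability of local rings}, arXiv:2508.19893.

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977).

\bibitem[Od09]{Od09} Y.~Odaka, \emph{A generalization of the Ross--Thomas slope theory}, Osaka J. Math. \textbf{50} (2013); arXiv:0910.1794.

\bibitem[Od13]{Od13} Y.~Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. \textbf{177} (2013); arXiv:0807.1716.

\bibitem[OX12]{OX12} Y.~Odaka, C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Ree61]{Ree61} D.~Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. \textbf{57} (1961).

\bibitem[RT07]{RT07} J.~Ross, R.~Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. \textbf{16} (2007).

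\bibitem[Sei66]{Sei66} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966).

\bibitem[Sha81]{Sha81} J.~Shah, \emph{Stability of two-dimensional local rings. I}, Invent. Math. \textbf{64} (1981).

\bibitem[Tru26]{Tru26} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, with an appendix by S.~Boucksom, arXiv:2605.30063.

\bibitem[Wan12]{Wan12} X.~Wang, \emph{Height and GIT weight}, Math. Res. Lett. \textbf{19} (2012).

\end{thebibliography}

\end{document}
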